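# A short proof that the Helfrich flow of spheres converges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlierf proved that the Helfrich flow of a sphere with positive spontaneous curvature exists for all time and converges, provided the initial energy is at most an explicit threshold. We give a short proof with the same threshold. The main point is that the maximum of the curvature cannot double once it is large: while doubling, the surface would stay almost round, so its volume would have to both increase and drop by a factor close to 8. The proof uses no localized energy estimates, lifespan theorem or stability lemma, and gives convergence without reparametrization.

## 1. Introduction

Let $f:S^2\to\mathbb R^3$ be a smooth immersion of the oriented sphere, with metric $g$, area measure $\mu$ and unit normal $\nu$. Put $A_{ij}=\langle\partial_{ij}f,\nu\rangle$, $H=\operatorname{tr}A$ and $A^0=A-\frac12Hg$. The Gauss curvature is $K=\frac14H^2-\frac12|A^0|^2$. Integrals and norms refer to $\mu$ and $g$. For $c_0\in\mathbb R$ and $\lambda\ge0$ set

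$$\mathcal A=\int1,\qquad V=-\frac13\int\langle f,\nu\rangle,\qquad W=\frac14\int H^2,\qquad E=\frac14\int(H-c_0)^2+\frac\lambda2\mathcal A .$$

Write $b=\lambda+\frac12c_0^2$ and $G=\Delta H+|A^0|^2H$. The *Helfrich flow* is

$$\partial_tf=\xi\nu,\qquad \xi=-G-2c_0K+bH. \tag{1}$$

An immersion is *Helfrich* if $\xi=0$ and *Willmore* if $G=0$. The first variation formulas and Gauss–Bonnet give, along (1),

$$E'=-\tfrac12\|\xi\|_2^2,\qquad V'=-\int\xi=8\pi c_0+\int|A^0|^2H-b\int H. \tag{2}$$

The main theorem of [S] is the following.

**Theorem 1** (Schlierf [S, Theorem 1.2]). *Let $c_0>0$ and $\lambda\ge0$. Let $f:[0,T)\times S^2\to\mathbb R^3$ be a maximal Helfrich flow whose initial immersion satisfies*

$$V(f_0)\ge0,\qquad E(f_0)\le\frac{2\lambda}{c_0^2+2\lambda}\,8\pi .$$

*Then $T=\infty$, and $f(t)$ converges smoothly, up to reparametrization, to a Helfrich immersion.*

We deduce it from a slightly stronger statement.

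**Theorem 2.** *Let $c_0>0$ and $\lambda\ge0$. Let $f:[0,T)\times S^2\to\mathbb R^3$ be a maximal Helfrich flow with*

$$V(f_0)\ge0,\qquad \sup_{t<T}W(f(t))<8\pi. \tag{3}$$

*Then $T=\infty$, and $f(t)$ converges in $C^\infty(S^2,\mathbb R^3)$ to a Helfrich embedding.*

### Previous work

The only proof of Theorem 1 that I know is the one in [S]. It follows Kuwert and Schätzle's treatment of the Willmore flow [KS1, KS2, KS3], as does the work [RSS] on the flow with fixed area and volume. It has three parts.

1. Localized energy estimates give a lifespan theorem and a blow-up at a concentration radius [S, §4, §§5.1–5.3, Appendix A].
2. Shrinking to a point is excluded [S, §5.4]. This takes an estimate propagating smallness of $\int|A^0|^2$, a varifold compactness argument, separate treatments of $T=\infty$ and $T<\infty$, and a second blow-up.
3. Convergence follows from a Łojasiewicz–Simon inequality and a stability lemma modelled on [CFS].

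Blatt and Schlierf [BS] recently avoided localized energy estimates for the Willmore flow with boundary, using controlled isothermal atlases and maximal $L^p$-regularity.

### What is new

The new step is the doubling argument of Proposition 6, which replaces all of part 2. It works because we rescale by $\max|A|$, so that a single blow-up lemma covers every time in a doubling interval. That lemma needs only a global integral estimate, which replaces part 1. Finally, curvature is bounded for all time before convergence is discussed, so no stability lemma is needed.

Several ideas are borrowed:

- Using the sign of $V'$ in (2) is Schlierf's idea, and the bound $W\le(b/\lambda)E$ is also in [S].
- Rescaling at the curvature maximum is classical. For intrinsic fourth-order flows see [Bo, St].
- The identification of the blow-up follows [KS3].
- The convergence argument is Simon's [Si1], with the standard refinements of compactness of the limit set and interpolation (for the latter, compare [HM]).

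No result of [S] is used. An appendix, not needed for Theorem 1, recovers Schlierf's companion theorem for $c_0<0$.

## 2. Quoted results

We use short-time existence for (1) from any smooth closed immersion [KN, MM], and Hopf's theorem that immersed spheres of constant mean curvature are round [Ho]. We also use the five results below, none of which concerns a flow. The deepest, (C), is quoted in [S] as well.

**(A) Monotonicity** ([Si2]; [KS3, Appendix A]). For a closed immersed surface and any ball $B_\rho\subset\mathbb R^3$,

$$\mu(f^{-1}B_\rho)\le\frac{\rho^2}4W+\frac\rho2\int_{f^{-1}B_\rho}|H|. \tag{4}$$

By Cauchy–Schwarz, $\mu(f^{-1}B_\rho)\le\frac32W\rho^2$. Letting $\rho\to0$ in (4) shows that $W\ge4\pi$, and that $f$ is an embedding if $W<8\pi$ (the Li–Yau inequality). For connected surfaces one also has $\operatorname{diam}f\le\frac2\pi\sqrt{\mathcal AW}$ [To, Lemma 1].

**(B) Compactness** [KS1, Theorem 4.2]. Let $f_j:S^2\to\mathbb R^3$ be immersions passing through $0$. Suppose that $\|\nabla^mA_j\|_\infty$ and $\mu_j(\{|f_j|<R\})$ are bounded in $j$, for each $m$ and $R$. Then a subsequence converges to a proper immersion $f_*:\Sigma_*\to\mathbb R^3$ of a surface without boundary. This means that there are diffeomorphisms $\varphi_j$ from $\{|f_*|<j\}$ onto open subsets of $S^2$, containing $\{|f_j|<R\}$ for $j\ge j(R)$, such that $f_j\circ\varphi_j-f_*$ is normal along $f_*$ and tends to zero uniformly with all derivatives.

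If $\Sigma_*$ is compact, the image of $\varphi_j$ is eventually open and closed, so $\Sigma_*\cong S^2$. Passing to a subsequence, we then orient $\Sigma_*$ so that all $\varphi_j$ preserve orientation.

**(C) Willmore surfaces.** A Willmore sphere with $W<8\pi$ is round [Br]. Next, let $\Sigma_j\subset\mathbb R^3$ be closed surfaces with $\sup_jW(\Sigma_j)<8\pi$ and $\sup_j\int|A_j|^2<\infty$. Suppose they converge smoothly on compact sets to a noncompact Willmore surface $\Sigma$. Let $x_0\notin\Sigma$ and $I(x)=(x-x_0)/|x-x_0|^2$. Then $I(\Sigma)\cup\{0\}$ is a smooth closed Willmore surface, whose energy $W$ and genus are at most the lower limits of those of $\Sigma_j$ [KS3, Lemma 5.1].

**(D) Interpolation** [Ha, Corollaries 12.6 and 12.7]. For a tensor $S$ on a closed surface and $0\le i\le n$,

$$\|\nabla^iS\|_2\le C\|S\|_2^{1-i/n}\|\nabla^nS\|_2^{i/n},\qquad \|\nabla^iS\|_{2n/i}\le C\|S\|_\infty^{1-i/n}\|\nabla^nS\|_2^{i/n},$$

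with $C$ independent of the metric.

**(E) Abstract Łojasiewicz–Simon inequality** [FM, Theorem 2]. Let $\mathcal E$ be a $C^2$ function near $0\in W^{4,2}(S^2)$. Suppose $\mathcal E'(u)v=\langle M(u),v\rangle_{L^2}$, where $M$ is real analytic with values in $L^2$, $M(0)=0$, and $M'(0)$ is Fredholm of index zero. Then there are $Z>0$ and $\theta\in[\frac12,1)$ such that $\|M(u)\|_{L^2}\ge Z|\mathcal E(u)-\mathcal E(0)|^\theta$ for $u$ near $0$.

## 3. Estimates under a curvature bound

Throughout Sections 3 and 4, $f$ is a maximal Helfrich flow satisfying (3). The sign of $c_0$ plays no role until Proposition 6.

By (A), every $f(t)$ is embedded. So $V$ never vanishes, and hence $V>0$. Gauss–Bonnet and (2) give

$$\int|A|^2=4W-8\pi\le24\pi,\qquad \int_0^T\|\xi\|_2^2\,dt\le2E(f_0). \tag{5}$$

Put $\kappa(t)=\max|A(t)|$, a continuous function of $t$. For $L\ge1$, the rescaled flow $f^L(s)=Lf(s/L^4)$ solves (1) with parameters $(c_0/L,\lambda/L^2)$.

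On a closed surface with $|A|\le\Lambda$, every tensor $S$ satisfies

$$\|S\|_\infty\le C(\Lambda)\big(\|S\|_2+\|\nabla S\|_2+\|\nabla^2S\|_2\big). \tag{6}$$

Indeed, near each point the surface is a graph of slope at most $1$ over a disc of radius $c/\Lambda$. On that disc, apply $W^{1,4}\subset L^\infty$ to $|S|$, and then $W^{1,2}\subset L^4$ to $|S|$ and $|\nabla S|$.

**Lemma 3.** *Suppose $L\ge1$ and $\kappa\le2L$ on $[0,\tau]$. Then on $[0,L^4\tau]$ the flow $f^L$ satisfies*

$$\|\nabla^mA\|_p+\|\nabla^m\xi\|_p\le C_m\quad(m\ge0,\ p=2,\infty),\qquad \Big|\frac d{ds}\|\xi\|_2^2\Big|\le C,$$

*with constants independent of $L$ and $\tau$.*

*Proof.* All quantities refer to $f^L$, so $|A|\le2$ and $\int|A|^2\le24\pi$. Let $P_m$ denote any linear combination of contractions of products $\nabla^{i_1}A\otimes\dots\otimes\nabla^{i_r}A$ with $r\ge1$ and $\sum i_l\le m$, with coefficients bounded independently of $L$. We have

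$$\xi=-\Delta H+P_0,\qquad \partial_sg=-2\xi A,\qquad \partial_sA_{ij}=\nabla_i\nabla_j\xi-\xi A_{ik}A^k_j .$$

In particular, the time derivative of the connection is a $P_3$. By the Codazzi and Gauss equations, $\nabla^{m+4}A$ is totally symmetric modulo $P_{m+2}$. Therefore

$$\partial_s\nabla^mA=-\nabla^{m+2}\Delta H+P_{m+2}=-\nabla^l\nabla^k\nabla_k\nabla_l\nabla^mA+P_{m+2}.$$

Put $n=m+2$, $y=\int|\nabla^mA|^2$ and $Y=\int|\nabla^nA|^2$. Integrating by parts twice gives

$$y'+y=-2Y+\int\langle P_{m+2},\nabla^mA\rangle. \tag{7}$$

The last integral includes $y$ itself and the terms coming from $\partial_sg$.

By (D), $\|\nabla^iA\|_p\le CY^{i/(2n)}$ for $0\le i\le n$ and $p\in\{2,2n/i\}$. By Hölder's inequality the same holds for all $p\in[2,2n/i]$.

Each product in the last integral of (7) has $r\ge2$ factors $\nabla^{i_l}A$, with $i_l\le n$ and $\sum i_l\le2n-2$. Since $\sum i_l/(2n)\le1\le r/2$, we can choose $p_l\in[2,2n/i_l]$ with $\sum1/p_l=1$. Hölder's inequality now gives

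$$y'+y\le-2Y+C(1+Y^{1-1/n})\le C'.$$

As $y(0)=L^{-2m}\int|\nabla^mA_{f_0}|^2d\mu_{f_0}$, this bounds $y$ independently of $L$ and $\tau$. Then (6) bounds $\|\nabla^mA\|_\infty$, and the bounds on $\nabla^m\xi=P_{m+2}$ follow.

Finally, $\frac d{ds}\int\xi^2$ is a sum of integrals of products of at least two factors $\nabla^iA$. Estimate two factors in $L^2$ and the others in $L^\infty$. ∎

The next lemma is the standard continuation argument (compare [Ha, §14]).

**Lemma 4.** *Suppose $\kappa$ is bounded. Then $T=\infty$. If moreover*

$$\int_0^T\|\nabla^m\xi\|_\infty\,dt<\infty\quad\text{for all }m, \tag{8}$$

*then $f(t)$ converges in $C^\infty$ to an immersion as $t\to T$.*

*Proof.* By Lemma 3 with one fixed $L$, all $\nabla^mA$ and $\nabla^m\xi$ are bounded on $[0,T)$. We first show that (8) implies convergence, whether or not $T$ is finite.

Since $\partial_tg=-2\xi A$, the metrics $g(t)$ are uniformly equivalent. Let $D$ be the connection of $g(0)$ and let $\Gamma=\nabla-D$. If $D^i\Gamma$ is bounded for all $i<m$, then every tensor $S$ satisfies

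$$|D^mS|\le C\sum_{i\le m}|\nabla^iS|. \tag{9}$$

Apply this to $S=\partial_t\Gamma$, which is a linear combination of contractions of $g^{-1}\otimes\nabla(\xi A)$. Integrating in time and using (8), we find that $D^m\Gamma$ is bounded too. By induction, (9) holds for all $m$.

Now apply (9) to the components of $\partial_tf=\xi\nu$. All $\nabla^i\nu$ are bounded by the Gauss–Weingarten equations, so $\int_0^T\|D^m\partial_tf\|_\infty dt<\infty$. Thus $f(t)$ converges in $C^\infty$. The limit is an immersion because the metrics are uniformly equivalent.

If $T<\infty$, then (8) holds automatically. Short-time existence from the limit then extends the flow, contradicting maximality. ∎

## 4. Large curvature cannot double

Call $t$ a *near-record time* if $\kappa\le2\kappa(t)$ on $[0,t]$.

**Lemma 5.** *Let $t_j$ be near-record times with $L_j:=\kappa(t_j)\to\infty$. After translation and orientation-preserving reparametrization, a subsequence of $L_jf(t_j)$ converges in $C^\infty(S^2)$ to a round sphere of radius $\sqrt2$ with $H>0$.*

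*Proof.* Let $f_j$ be $L_jf(t_j)$, translated so that a point with $|A_j|=1$ lies at the origin. By Lemma 3, (A) and (B), a subsequence converges to a proper immersion $f_*$ with $\max|A_*|=1$. Since $|H_j|\le\sqrt2$, (3) and (4) show that $f_*$ has density less than $2$ at every point. So $f_*$ is an embedding.

*The limit is Willmore.* Since $\kappa(t_j)\to\infty$, we have $t_j\to T$, and so $s_j:=L_j^4t_j\ge1$ for large $j$. Let $h_j(s)$ be $\|\xi\|_2^2$ for the flow $f^{L_j}$. By scaling and (5),

$$\int_{s_j-1}^{s_j}h_j\,ds=\int_{t_j-L_j^{-4}}^{t_j}\|\xi\|_2^2\,dt\longrightarrow0 .$$

The $h_j$ are nonnegative and, by Lemma 3, uniformly Lipschitz on $[s_j-1,s_j]$. Hence $h_j(s_j)\to0$. The parameters of $f^{L_j}$ tend to zero, so (1) gives $G=0$ on $f_*$.

*The limit is round.* Suppose it is noncompact. By (C), its inversion closes up to a smooth Willmore surface of genus zero with $W<8\pi$. This surface is connected, since each component has $W\ge4\pi$, so it is a round sphere. Then $f_*$ is a plane, contradicting $\max|A_*|=1$.

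So $f_*$ is a Willmore sphere with $W<8\pi$, and is round by (C). Its radius is $\sqrt2$ because $|A_*|=1$. Since $V(f_j)>0$, its normal points inward, and $H>0$. ∎

**Proposition 6.** *If $c_0>0$, then $\kappa$ is bounded.*

*Proof.* Let $v$ be the volume of the ball of radius $\sqrt2$. By Lemma 5, every sequence of near-record times with $\kappa\to\infty$ has a subsequence along which

$$\kappa^3V\to v,\qquad H>0\text{ everywhere},\qquad \int H=O(\kappa^{-1}).$$

Along it, (2) gives $V'\ge8\pi c_0-o(1)$. Hence there is $L>\kappa(0)$ such that

$$\frac v2<\kappa^3V<2v\quad\text{and}\quad V'>0\qquad\text{at every near-record time with }\kappa\ge L. \tag{10}$$

Suppose that $\kappa$ reaches $2L$, for the first time at $t_2$. Let $t_1$ be the last time before $t_2$ with $\kappa(t_1)=L$. Every $t\in[t_1,t_2]$ is a near-record time with $\kappa(t)\ge L$. So (10) gives

$$\frac v{2L^3}<V(t_1)<V(t_2)<\frac{2v}{(2L)^3}=\frac v{4L^3},$$

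which is absurd. ∎

## 5. Convergence

**Proof of Theorem 2.** Proposition 6 and Lemma 4 give $T=\infty$. By Lemma 3, all $\nabla^mA$ and $\nabla^m\xi$ are bounded in $L^2$ and $L^\infty$, uniformly in time. The function $\|\xi\|_2^2$ is Lipschitz and integrable, so it tends to zero.

It remains to prove (8). Lemma 4 then gives a smooth limit, which has $\xi=0$ and is embedded by (3) and (A).

Put $e(t)=E(f(t))-\lim_{s\to\infty}E(f(s))$. If $e$ vanishes at some time, the flow is stationary from then on and (8) holds. So assume $e>0$. We claim that for some $\theta\in(0,1)$,

$$e(t)^\theta\le\|\xi(t)\|_2\quad\text{for all large }t. \tag{11}$$

If not, there are $t_j\to\infty$ with

$$\|\xi(t_j)\|_2<e(t_j)^{1-1/j}. \tag{12}$$

The area is bounded, since $c_0\sqrt{\mathcal A}\le\|H\|_2+\|H-c_0\|_2\le2\sqrt W+2\sqrt E$. By (A), the diameter is bounded too. By (B), after passing to a subsequence, translating and reparametrizing, we have

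$$f(t_j)=f_*+u_j\nu_*,\qquad u_j\to0\text{ in }C^\infty(S^2).$$

Here $f_*$ is a Helfrich immersion and $E(f_*)=\lim_{s\to\infty}E(f(s))$.

We apply (E) to $\mathcal E(u)=E(f_*+u\nu_*)$. Its gradient in $L^2(\mu_*)$ is

$$M(u)=-\tfrac12\,\xi_u\,\langle\nu_u,\nu_*\rangle\,\frac{d\mu_u}{d\mu_*},$$

where the subscript $u$ refers to $f_*+u\nu_*$. In local coordinates $H_u$ is affine in $\partial^2u$, so $M(u)$ is affine in $(\partial^3u,\partial^4u)$. Its coefficients, and the integrand of $\mathcal E$, are polynomials in $u,\partial u,\partial^2u$ and $(\det g_u)^{-1/2}$, with fixed smooth coefficient functions.

Since $W^{4,2}\subset C^2$ in dimension two, both $\mathcal E$ and $M:W^{4,2}\to L^2$ are analytic near $0$. Moreover $M(0)=0$. The operator $M'(0)$ is $\frac12\Delta^2$ plus terms of order at most three, so it is Fredholm of index zero. Thus (E) gives $Z>0$ and $\theta_*<1$ such that

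$$Z\,e(t_j)^{\theta_*}\le\|M(u_j)\|_{L^2(\mu_*)}\le\|\xi(t_j)\|_2$$

for large $j$. Since $e(t_j)\to0$, this contradicts (12) and proves (11).

Choose $\gamma\in(0,1)$ with $\beta:=\theta(1+\gamma)<1$. Given $m$, apply (6) to $\nabla^m\xi$, and then the first inequality of (D) to $\xi$ with $n\ge(m+2)/\gamma$. Together with (11) and (2), this gives for large $t$

$$\|\nabla^m\xi\|_\infty\le C\|\xi\|_2^{1-\gamma}\le C\,\|\xi\|_2^2\,e(t)^{-\beta}=-\frac{2C}{1-\beta}\,\frac d{dt}\,e(t)^{1-\beta}.$$

Integrating in time proves (8). ∎

**Proof of Theorem 1.** The energy hypothesis says that $E(f_0)\le8\pi\lambda/b$. If $E$ is constant along the flow, then $\xi\equiv0$ by (2), and the conclusion is immediate. This covers $\lambda=0$, where $E\equiv0$.

Otherwise $\lambda>0$ and $E(f(t_0))<8\pi\lambda/b$ for some $t_0$. Completing the square gives

$$E=\frac\lambda b\,W+\frac1{8b}\int(c_0H-2b)^2 .$$

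So $W\le8\pi$ at all times. Equality would force $H$ to be constant, and then $W=4\pi$ by Hopf's theorem. Hence $W<8\pi$ on the compact interval $[0,t_0]$. For $t\ge t_0$ we have $W\le\frac b\lambda E(f(t_0))<8\pi$. Thus (3) holds, and Theorem 2 applies. ∎

## Appendix. Negative spontaneous curvature

Lemmas 4 and 5 also replace the blow-up analysis in the other theorem of [S]. The differential inequalities (14) and (15) below are those of [S, §3], which builds on [MW, Bl].

**Theorem 7** ([S, Theorem 1.1]). *There are universal constants $C_*,\bar\alpha>0$ with the following property. Let $c_0<0$ and $\lambda\ge0$. Let $f_0$ be an embedded sphere with $V(f_0)\ge0$, energy $E_0$, and*

$$\int|A^0|^2\le\bar\alpha\exp\big(-C_*(E_0^2-16\pi^2)\big).$$

*Then $T<(E_0^2-16\pi^2)/(\pi b)^2$. As $t\to T$, we have $\mathcal A\to0$, $E\to4\pi$ and $W\to4\pi$. For suitable $t_j\uparrow T$, $r_j\downarrow0$ and $x_j$, the surfaces $(f(t_j)-x_j)/r_j$ converge smoothly, up to reparametrization, to a round sphere.*

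*Proof.* Put $U=\int|A^0|^2=2W-8\pi$. We work on the maximal initial time interval on which $U\le\varepsilon$, for a small universal $\varepsilon<8\pi$. There $V>0$ by (A). We use two published estimates, both with universal constants. By [KS1, Proposition 2.6],

$$\int\big(|\nabla^2A|^2+|A|^2|\nabla A|^2+|A|^4|A^0|^2\big)\le C\|G\|_2^2. \tag{13}$$

By [DM, Theorem 1.1], after scaling to $\mathcal A=4\pi$ we have $\|H-2\sigma\|_2\le C\sqrt U$ for a sign $\sigma=\pm1$.

At that scale, for $x\in f(S^2)$, Minkowski's formula and the diameter bound give

$$8\pi=-\int H\langle f-x,\nu\rangle=6\sigma V+O(\sqrt U).$$

So $\sigma=1$ and $\int H>0$ if $\varepsilon$ is small. At the original scale this gives $E\ge W+\frac b2\mathcal A>W\ge4\pi$.

Differentiating $E(r(f-x))$ at $r=1$ and using the diameter bound, we get

$$b\mathcal A\le b\mathcal A-\frac{c_0}2\int H=-\frac12\int\xi\langle f-x,\nu\rangle\le\frac1\pi\mathcal A\sqrt W\,\|\xi\|_2 .$$

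Therefore

$$(E^2)'=-E\|\xi\|_2^2<-\pi^2b^2. \tag{14}$$

Next, $U'=\int G\xi=-\|G\|_2^2-2c_0\int KG+b\int HG$. Put $Q=\int(|\nabla A|^2+|A|^2|A^0|^2)$. The Codazzi equations give $|\nabla A|\le C|\nabla A^0|$. Integration by parts, Cauchy–Schwarz and (13) then yield

$$Q\le C\sqrt U\,\|G\|_2,\qquad \int HG\le2Q,\qquad \Big|\int KG\Big|\le C\int\big(|A||\nabla A|^2+|A|^3|A^0|^2\big)\le C\sqrt Q\,\|G\|_2 .$$

Since $c_0^2\le2b$, Young's inequality gives a universal $C_1>0$ with

$$U'\le C_1b^2U. \tag{15}$$

Take $C_*=C_1/\pi^2$ and $\bar\alpha=\frac\varepsilon2\exp(-16\pi^2C_*)$. By (14), $b^2t\le E_0^2/\pi^2$. By (15), $U(t)\le U(0)\exp(C_*E_0^2)\le\varepsilon/2$. So our interval is all of $[0,T)$, and (3) holds. Integrating (14) gives the bound on $T$.

By Lemma 4, $\kappa$ is unbounded. Let $t_j$ be the first time with $\kappa=j$, for large $j$. Lemma 5 gives the round limit along a subsequence, and hence $E(f(t_j))\to4\pi$ along it. By monotonicity, $E\to4\pi$ as $t\to T$. Finally, $4\pi\le W\le E-\frac b2\mathcal A$ gives $W\to4\pi$ and $\mathcal A\to0$. ∎
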